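\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathbb{A}}
\newcommand{\kk}{\Bbbk}
\newcommand{\oo}{\otimes}
\newcommand{\bo}{\bigoplus}
\newcommand{\bw}{{\textstyle\bigwedge}}
\newcommand{\Sc}{\mathbb{S}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\rank}{\operatorname{rank}}

\title{Syzygies of quiver orbit closures as Lie algebra homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider an orbit closure of a quiver without oriented cycles, in characteristic zero. We show that the equivariant terms of its minimal free resolution are obtained by conjugating partitions in the homology of an abelian Lie algebra, with coefficients in an explicit finite-dimensional module. Direct sums of representations correspond to Cartan products of these modules. When every vertex is a source or a sink, we attach an explicit summand of the resolution to every word in the vertices. These summands determine the convex hull of all conjugate highest weights, and for $\A_2$ they form the Lascoux resolution. When the quiver is moreover a tree, we compute the multiplicity of every product of exterior powers in every term. For matrix Schubert varieties, the coefficient modules are generalized Demazure modules.
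\end{abstract}

\maketitle

\section*{Introduction}

The minimal free resolutions of determinantal varieties, which are the orbit closures of the $\A_2$ quiver, were found by Lascoux \cite{las}. The geometric technique of \cite{wey} extends his result to 1-step orbit closures of Dynkin quivers \cite{sut,lw}. For other orbit closures it leads to homogeneous bundles that are not semisimple. The first such case, the equioriented $\A_3$ quiver, is studied by L\H{o}rincz in \cite{lor}. He reduces the problem to cohomology on 2-step flag varieties and gives methods to compute it. The corresponding question for Schubert determinantal ideals is \cite[Problem 6.12]{wy}.

Here we give a reduction that applies to every orbit closure of every quiver without oriented cycles. It uses no desingularization, and it does not require normality. After conjugating all partitions, the terms of the resolution are given by the homology of an abelian Lie algebra with coefficients in a finite-dimensional cyclic module $D_M$ (Theorem \ref{thm:main} and Proposition \ref{prop:orient}). The dual of $D_M$ is the span of all minors of one explicit matrix. The module $D_{M\oplus N}$ is the Cartan product of $D_M$ and $D_N$.

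For quivers in which every vertex is a source or a sink, we compute two parts of the resolution in all homological degrees. First, Theorem \ref{thm:word} gives a summand for each word in the vertices, by a formula that involves only ranks of matrices. The quiver may be wild, and for $\A_2$ the formula gives all of Lascoux's terms. Second, when the underlying graph is a tree, for instance any Dynkin diagram, Theorem \ref{thm:tree} expresses the multiplicities of all products of exterior powers through explicit simplicial complexes. For a matrix Schubert variety, we identify $D_M$ with the dual of the space of sections of a line bundle on a Bott--Samelson variety (Theorem \ref{thm:schub}).

These results fall short of a closed formula for the entire resolution. The summands not covered by Theorems \ref{thm:word} and \ref{thm:tree} are only reduced to finite-dimensional linear algebra. For quivers with a path of length two, we obtain the reduction but not these two formulas.

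Several ideas come from earlier work. The relation between determinantal rings and finite-dimensional representations, which matches Lascoux's terms with those in Kostant's theorem \cite{kos}, appears in \cite{ew,eh}. It is an instance of super duality \cite{clw}, and the transposition that we use is described in \cite{ss}. The determinants of our matrices are the semi-invariants of \cite{dw,svdb}. The varieties and presentations in Section \ref{sec:app} are analogues of those found for degenerate flag varieties in \cite{ff,ffl}.

Section \ref{sec:prelim} fixes notation. Section \ref{sec:lie} proves the reduction to Lie algebra homology. Section \ref{sec:comp} contains the two computations, and Section \ref{sec:app} treats matrix Schubert varieties.

\section{Preliminaries}\label{sec:prelim}

The field $\kk$ is algebraically closed of characteristic $0$.

\subsection{Quivers}

A quiver $Q=(Q_0,Q_1)$ is \emph{bipartite} if $Q_0=Q^+\sqcup Q^-$ and every arrow $a$ has its tail $ta$ in $Q^+$ and its head $ha$ in $Q^-$. We call the elements of $Q^+$ sources and those of $Q^-$ sinks. Except in Proposition \ref{prop:orient}, all quivers are bipartite.

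Dualizing the spaces at the sources, we regard a representation $M$ as a family of vector spaces $M_v$ with tensors $M_a\in M_{ta}\oo M_{ha}$. For a family $V=(V_v)_{v\in Q_0}$ of vector spaces, put
\[
E(V)=\bo_{a\in Q_1}V_{ta}\oo V_{ha},\qquad A(V)=\Sym E(V),\qquad \GL(V)=\prod_v\GL(V_v).
\]
Then $E(V)^*$ is the space of representations of dimension vector $(\dim V_v)$, and $A(V)$ is its coordinate ring. Let $Z_M(V)$ be the closure of the image of
\[
\prod_v\Hom(M_v,V_v^*)\longrightarrow E(V)^*,\qquad g\mapsto\bigl((g_{ta}\oo g_{ha})M_a\bigr)_a .
\]
If $\dim V_v\geq\dim M_v$ for all $v$, then the injective $g$ are dense. In this case $Z_M(V)$ is the orbit closure of $M\oplus S$, with $S$ semisimple. In particular, every orbit closure has the form $Z_M(V)$.

Write $M_a=\sum m'\oo m''$. The coordinate ring $R_M(V)$ of $Z_M(V)$ is the image of the algebra map
\begin{equation}\label{eq:sym}
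A(V)\longrightarrow\Sym\Bigl(\bo_vV_v\oo M_v\Bigr),\qquad e\oo f\mapsto\sum(e\oo m')(f\oo m''),
\end{equation}
where $e\oo f$ lies in the summand of $E(V)$ indexed by $a$.

Let $U$ be a second family of vector spaces, with dimension vector $u$. For $x=(x_a)\in E(U)$, put
\[
\Delta_M(x)=\sum_a x_a\oo M_a\ \in\ \Bigl(\bo_{v\in Q^+}U_v\oo M_v\Bigr)\oo\Bigl(\bo_{v\in Q^-}U_v\oo M_v\Bigr).
\]
After choosing bases, this is a matrix. Each basis vector of $U_v$ indexes a block of $\dim M_v$ rows if $v$ is a source, and a block of $\dim M_v$ columns if $v$ is a sink. We write $\rho_M(u)$ for the rank of $\Delta_M(x)$ at a general $x$. We have $\rho_{M\oplus N}=\rho_M+\rho_N$.

One can view $x$ as a map $P_1\to P_0$ of projective representations, and $\Delta_M(x)$ as the induced map $\Hom_Q(P_0,M)\to\Hom_Q(P_1,M)$. Thus, for general $x$,
\[
\rho_M(u)=\sum_{v\in Q^+}u_v\dim M_v-\dim\Hom_Q(\operatorname{coker}x,M).
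\]

\subsection{Transposition}\label{sec:transp}

For a family of partitions $\lambda=(\lambda(v))$, put $\Sc_\lambda V=\bigotimes_v\Sc_{\lambda(v)}V_v$, and let $\lambda'$ be the family of conjugate partitions. By a polynomial functor we mean a direct sum, possibly infinite, of functors $\Sc_\lambda$.

By Schur--Weyl duality, a polynomial functor has the form
\[
F(V)=\bo_{n\in\mathbb N^{Q_0}}\Bigl(F_n\oo\bigotimes_vV_v^{\oo n_v}\Bigr)_{\Sigma_n},\qquad\Sigma_n=\prod_v\Sigma_{n_v},
\]
and natural transformations are given by $\Sigma_n$-maps between the $F_n$. This formula also makes sense for super vector spaces, with the usual sign rule. Evaluation on a family of super vector spaces is exact, and it commutes with tensor products and with symmetric and exterior powers taken in the super sense. If $\Pi U$ denotes $U$ placed in odd degree, then, forgetting parity,
\begin{equation}\label{eq:conj}
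\Sc_\lambda(\Pi U)\cong\Sc_{\lambda'}U
\end{equation}
as representations of $\GL(U)$. See \cite{ss} or \cite[Section 2.4]{wey}.

\section{Reduction to Lie algebra homology}\label{sec:lie}

Replace the symmetric algebra on the right of \eqref{eq:sym} by an exterior algebra:
\begin{equation}\label{eq:ext}
A(U)\longrightarrow\bw\Bigl(\bo_vU_v\oo M_v\Bigr),\qquad e\oo f\mapsto\sum(e\oo m')\wedge(f\oo m'').
\end{equation}
Elements of degree two commute, so this defines an algebra map. We denote its image by $D_M(U)$. It is a finite-dimensional module over the abelian Lie algebra $E(U)$, generated by $1$, with a compatible action of $\GL(U)$.

For $J\subseteq Q_1$, let $E_J\subseteq E$ be the sum of the summands indexed by $J$.

\begin{theorem}\label{thm:main}
Let $M$ be a representation of a bipartite quiver, and let $J\subseteq Q_1$. There are integers $b^J_{i,\lambda}\geq0$ such that, for all $V$ and $U$,
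\[
H_i\bigl(E_J(V),R_M(V)\bigr)\cong\bo_\lambda(\Sc_\lambda V)^{\oplus b^J_{i,\lambda}},\qquad
H_i\bigl(E_J(U),D_M(U)\bigr)\cong\bo_\lambda(\Sc_{\lambda'}U)^{\oplus b^J_{i,\lambda}}.
\]
In particular, with $b_{i,\lambda}=b^{Q_1}_{i,\lambda}$, the minimal free resolution of $R_M(V)$ has terms
\[
F_i=\bo_\lambda(\Sc_\lambda V)^{\oplus b_{i,\lambda}}\oo A(V)(-|\lambda|/2).
\]
\end{theorem}

\begin{proof}
The map \eqref{eq:sym} is natural in $V$, so $R_M$ is a polynomial functor. The Koszul complex $K_\bullet=\bw^\bullet E_J\oo R_M$ is therefore a complex of polynomial functors. Define $b^J_{i,\lambda}$ to be the multiplicity of $\Sc_\lambda$ in $H_i(K_\bullet)$. Evaluating at $V$ gives the first formula. For $J=Q_1$ this homology is $\Tor_i^{A(V)}(R_M(V),\kk)$, which gives the formula for $F_i$.

Now evaluate at $\Pi U$. Each summand of $E(\Pi U)$ is a tensor product of two odd spaces. Hence $E(\Pi U)$ is even, and we identify it with $E(U)$. It follows that $A(\Pi U)=A(U)$ and $\bw^iE_J(\Pi U)=\bw^iE_J(U)$.

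The space $\bo_v\Pi U_v\oo M_v$ is odd, so its symmetric algebra is the exterior algebra in \eqref{eq:ext}. Thus \eqref{eq:sym} becomes \eqref{eq:ext}. Since evaluation is exact, $R_M(\Pi U)=D_M(U)$ as quotients of $A(U)$. Therefore $K_\bullet(\Pi U)$ is the Koszul complex computing $H_\bullet(E_J(U),D_M(U))$. The second formula follows from exactness and \eqref{eq:conj}.
\end{proof}

To find $b_{i,\lambda}$, it is enough to take $\dim U_v=\lambda(v)_1$, however large $M$ and $V$ are.

We attach to a finite-dimensional graded cyclic $A(U)$-module $D$, with generator $1$, the space of polynomial functions
\[
x\mapsto\langle f,\exp(x)\cdot1\rangle,\qquad f\in D^*,\ x\in E(U).
\]
The vectors $\exp(x)\cdot 1$ span $D$, so this space is a copy of $D^*$. It is the orthogonal complement of the annihilator of $D$, and so it determines $D$. The \emph{Cartan product} of two such modules is the submodule of their tensor product generated by $1\oo1$ under the diagonal action of $E(U)$.

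\begin{prop}\label{prop:minors}
The space $D_M(U)^*$ is the linear span of all minors of $\Delta_M(x)$, including the empty minor $1$. The module $D_{M\oplus N}(U)$ is the Cartan product of $D_M(U)$ and $D_N(U)$.
\end{prop}

\begin{proof}
The element $x$ acts by exterior multiplication with $\Delta_M(x)$. In the monomial basis of the exterior algebra, the nonzero coefficients of $\exp\Delta_M(x)$ are the minors of $\Delta_M(x)$, up to sign. This proves the first claim. The exterior algebra for $M\oplus N$ is the graded tensor product of those for $M$ and $N$. On it, $x$ acts by multiplication with $\Delta_M(x)\oo1+1\oo\Delta_N(x)$, which proves the second claim.
\end{proof}

We now allow other orientations. Let $Q$ be any quiver without oriented cycles. Let $N$ be a representation in the usual sense, with spaces $N_v$ of dimension $d_v$. Define a bipartite quiver $\widetilde Q$ with vertices $v^+,v^-$ for $v\in Q_0$. It has an arrow $(ta)^+\to(ha)^-$ for each $a\in Q_1$, and an arrow $\iota_v\colon v^+\to v^-$ for each $v$. Let $J$ be the set of arrows of the first kind. Let $M$ be the representation of $\widetilde Q$ that has the maps of $N$ on $J$ and identity maps on the $\iota_v$.

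\begin{prop}\label{prop:orient}
Let $\gamma=(\gamma(v))$ be a dominant weight of $G=\prod_v\GL(N_v)$. For $n\gg0$, put $\lambda(v^+)=\gamma(v)+(n^{d_v})$ and $\lambda(v^-)=(n^{d_v})$. Then, for all $i$, the multiplicity of $\bigotimes_v\Sc_{\gamma(v)}N_v$ among the generators of the $i$th term of the minimal free resolution of $\kk[\overline O_N]$ equals $b^J_{i,\lambda}$.
\end{prop}

\begin{proof}
Let $N'_v$ be a second copy of $N_v$, and put $G'=\prod_v\GL(N'_v)$. Take $V_{v^+}=N_v$ and $V_{v^-}=(N'_v)^*$. A point of $E(V)^*$ consists of maps $y_a\colon N_{ta}\to N'_{ha}$ and $\iota_v\colon N_v\to N'_v$. Put $\delta=\prod_v\det\iota_v$.

The map $(y,\iota)\mapsto((\iota_{ha}^{-1}y_a)_a,\iota)$ identifies the open set $\delta\neq0$ with $\Rep(Q,\mathbf d)\times I$, where $I=\prod_v\operatorname{Iso}(N_v,N'_v)$. The group $G'$ acts trivially on the first factor and simply transitively on the second. The part of $Z_M(V)$ in this open set is $\overline O_N\times I$.

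Let $K=\bw^\bullet E_J(V)\oo R_M(V)$, which is the Koszul complex of $y$ on $Z_M(V)$. Where $\delta\ne0$, it is equivariantly isomorphic to the Koszul complex of $\iota^{-1}y$. Hence $C=K[\delta^{-1}]^{G'}$ is the Koszul complex computing $\Tor_\bullet(\kk[\overline O_N],\kk)$.

Let $K^{(n)}\subseteq K$ be the subcomplex on which $G'$ acts by $\bigotimes_v(\det V_{v^-})^n$. Since $\delta$ is a nonzerodivisor on $K$, the complex $C$ is the increasing union of the subcomplexes $\delta^{-n}K^{(n)}$. As $Q$ has no oriented cycles, some central one-parameter subgroup of $G$ has positive weight on every coordinate of $\Rep(Q,\mathbf d)$. Thus the $\gamma$-isotypic part of $C$ is finite-dimensional, and it lies in $\delta^{-n}K^{(n)}$ for $n\gg0$. Finally, $\delta$ spans $\bigotimes_v\det V_{v^+}\oo\det V_{v^-}$. Multiplication by $\delta^n$ therefore identifies this part of $C$ with the $\lambda$-isotypic part of $K$.
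\end{proof}

\section{Computing the homology}\label{sec:comp}

Fix bases of the spaces $U_v$, and consider weights for the diagonal torus of $\GL(U)$. The \emph{profile} of a minor of $\Delta_M$ records how many of its rows or columns lie in each block. By Proposition \ref{prop:minors}, the weights of $D_M(U)$ are exactly the profiles of the minors that are not identically zero. The multiplicity of a weight is the dimension of the span of the minors with that profile.

\subsection{Extremal weights}

Let $w=(v_1,\dots,v_n)$ be a word in the vertices of $Q$, with repetitions allowed. An \emph{inversion} of $w$ is a triple $(a,k,l)$ with $a\in Q_1$, $v_k=ta$, $v_l=ha$ and $l<k$. Let $i(w)$ be the number of inversions, and let $\nu_k$ be the number of inversions that involve position $k$.

For $0\leq j\leq n$, let $u^{(j)}$ be the dimension vector that counts the sinks in positions $\leq j$ and the sources in positions $>j$. Put
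\[
\rho_j=\rho_M(u^{(j)}),\qquad c_k=\nu_k+|\rho_k-\rho_{k-1}|.
\]
Note that $\rho_0=\rho_n=0$. Let $\lambda_w(v)$ be the partition whose column lengths are the numbers $c_k$ with $v_k=v$. Let $U$ be the family with basis $e_1,\dots,e_n$, where $e_k\in U_{v_k}$.

\begin{lemma}\label{lem:greedy}
For a minor of $\Delta_M(x)$, let $\sigma_j$ be the number of its columns in blocks $\leq j$ minus the number of its rows in blocks $\leq j$. Every nonzero minor satisfies $\sigma_j\leq\rho_j$ for all $j$. Some nonzero minor satisfies $\sigma_j=\rho_j$ for all $j$.
\end{lemma}

\begin{proof}
We work over the function field of $E(U)$. By definition, $\rho_j$ is the rank of the submatrix with columns in blocks $\leq j$ and rows in blocks $>j$.

In an invertible square submatrix, the columns in blocks $\leq j$ are independent. Deleting its rows in blocks $\leq j$ lowers their rank by at most the number of deleted rows. Hence $\sigma_j\leq\rho_j$.

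For the second claim, we list vectors in the space of column vectors, going through $k=1,\dots,n$. If $v_k$ is a sink, we list the columns of $\Delta_M(x)$ in block $k$. If $v_k$ is a source, we list the standard basis vectors of the rows in block $k$. Let $s_j$ be the total number of rows in blocks $\leq j$. The vectors listed up to step $j$ span a space of dimension $s_j+\rho_j$.

Choose a basis greedily from this list. It consists of a set $C$ of columns and a set $B$ of standard basis vectors. The submatrix with columns $C$ and with the rows not in $B$ is square and invertible. Exactly $s_j+\rho_j$ elements of $C\sqcup B$ are chosen up to step $j$. This says that $\sigma_j=\rho_j$.
\end{proof}

A representation is \emph{thin} if all its spaces have dimension at most one.

\begin{theorem}\label{thm:word}
Let $M$ be any representation of a bipartite quiver.
\begin{enumerate}
\item For every word $w$, we have $b_{i,\lambda_w}\neq0$ if and only if $i=i(w)$.
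\item If $M$ is a direct sum of thin representations, in particular if $Q$ has type $\A$, then $b_{i(w),\lambda_w}=1$.
\item For any $U$, the convex hull of the weights of $\bo_{i,\lambda}(\Sc_{\lambda'}U)^{\oplus b_{i,\lambda}}$ is the convex hull of the weights $(c_k)$ obtained from all orderings of the basis of $U$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose real numbers $t_1<\dots<t_n$. Define a linear function $\xi$ on weights by giving the weight of $e_k$ the value $t_k$ if $v_k$ is a source, and $-t_k$ if $v_k$ is a sink. We maximize $\xi$ on the Koszul complex $K=\bw^\bullet E(U)\oo D_M(U)$.

A basis vector $e_k\oo e_l$ of $E(U)$ has value $t_k-t_l\neq0$. This value is positive exactly for the inversions. So $\xi$ attains its maximum on $\bw^\bullet E(U)$ on a single line, which has weight $(\nu_k)$ and degree $i(w)$.

Since $\sigma_0=\sigma_n=0$, summation by parts shows that the value of $\xi$ on the profile of a minor is
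\[
\sum_{j=1}^{n-1}(t_{j+1}-t_j)\,\sigma_j .
\]
By Lemma \ref{lem:greedy}, the maximum on $D_M(U)$ is attained exactly when $\sigma_j=\rho_j$ for all $j$. The corresponding weight is $(|\rho_k-\rho_{k-1}|)_k$.

Thus $c=(c_k)$ is the unique weight of $K$ that maximizes $\xi$, and its weight space lies in homological degree $i(w)$. The differential preserves weights, so this whole weight space survives in homology. In any irreducible summand of $K$ containing $c$, the weight $c$ is extremal. That summand is therefore $\Sc_{\lambda'_w}U$, and it contains $c$ once. Conversely, every copy of $\Sc_{\lambda'_w}U$ contains $c$. Theorem \ref{thm:main} now gives (1). It also shows that $b_{i(w),\lambda_w}$ is the dimension of the $\xi$-maximal weight space of $D_M(U)$.

If $M$ is thin, a minor is determined by its profile, so this weight space is a line. In general, $D_M(U)$ embeds in the tensor product of the modules of the direct summands of $M$. Since $\rho_M$ is additive, the maximal weight of $D_M(U)$ is the sum of their maximal weights. This proves (2).

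Every vertex of the weight polytope of $K$ is the unique maximizer of some $\xi$ with distinct $t_k$. We have shown that all these vertices occur in homology, which proves (3).
\end{proof}

Say that $\lambda$ has \emph{width at most $u$} if $\lambda(v)_1\leq u_v$ for all $v$.

\begin{cor}
Among the pairs $(i,\lambda)$ with $b_{i,\lambda}\neq0$ and $\lambda$ of width at most $u$, we have
\[
\max i=\sum_{a\in Q_1}u_{ta}u_{ha},\qquad\max\bigl(|\lambda|/2-i\bigr)=\rho_M(u).
\]
One pair attains both maxima.
\end{cor}

\begin{proof}
The two numbers are the dimension of $E(U)$ and the top degree of $D_M(U)$ as a quotient of $A(U)$. So they are upper bounds. A word in which all sinks precede all sources attains both.
\end{proof}

\begin{example}
Let $Q=\A_2$, and let $M$ be a matrix of rank $r$. Then $\rho_M(p,q)=r\min(p,q)$. The inversions of a word form a Young diagram $\nu$. If its Durfee square has size $s$, then the column lengths of the two partitions in $\lambda_w$ are
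\[
(\nu_1+r,\dots,\nu_s+r,\nu_{s+1},\dots)\quad\text{and}\quad(\nu'_1+r,\dots,\nu'_s+r,\nu'_{s+1},\dots),
\]
and $i(w)=|\nu|$. These are all the terms of the Lascoux resolution \cite[Section 6.1]{wey}.
\end{example}

\begin{example}
Let $Q$ have type $\mathbb D_4$, with sink $0$ and sources $1,2,3$. Let $M$ be the sum of $r$ copies of the indecomposable given by three distinct lines in a plane. For $w=(0,1,2,3)$ we have $(\rho_j)=(0,2r,2r,r,0)$. Hence the generators of $F_3$ contain
\[
\bw^{2r+3}V_0\oo V_1\oo\bw^{r+1}V_2\oo\bw^{r+1}V_3 .
\]
\end{example}

\subsection{A simplicial formula}

Assume that the underlying graph of $Q$ is a tree with at least one edge. For a subtree $T$, let $\rho(T)$ be the rank of the block matrix formed by the $M_a$ with $a\in T$. Rescaling the blocks by nonzero scalars does not change this rank, because on a tree this amounts to rescaling rows and columns. For $\beta\in\mathbb N^{Q_1}$, put $\beta(T)=\sum_{a\in T}\beta_a$, and define the simplicial complex
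\[
\Gamma_\beta=\bigl\{\,F\subseteq\operatorname{supp}\beta\ :\ \beta(T)-|F\cap T|>\rho(T)\text{ for some subtree }T\,\bigr\}.
\]

\begin{theorem}\label{thm:tree}
Let $i\geq1$ and $\lambda(v)=(1^{n_v})$, so that $\Sc_\lambda V=\bigotimes_v\bw^{n_v}V_v$. There is at most one $\beta\in\mathbb N^{Q_1}$ with $n_v=\sum_{a\ni v}\beta_a$ for all $v$. If there is none, then $b_{i,\lambda}=0$. Otherwise
\[
b_{i,\lambda}=\dim\widetilde H_{i-2}(\Gamma_\beta;\kk).
\]
\end{theorem}

\begin{proof}
Take $U_v=\kk$ for all $v$, so that $A(U)=\kk[x_a:a\in Q_1]$. Since $Q$ is a tree, the weights of the $x_a$ are linearly independent. This gives the uniqueness of $\beta$, and the vanishing when there is no $\beta$. It also shows that $D_M(U)=A(U)/I$ for a monomial ideal $I$. We claim that
\begin{equation}\label{eq:mono}
I=\sum_T\,(x_a:a\in T)^{\rho(T)+1}.
\end{equation}

If $x$ is supported on $T$, then $\Delta_M(x)$ has rank at most $\rho(T)$. Its $(\rho(T)+1)$st power in the exterior algebra is then zero. This proves the inclusion $\supseteq$.

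Conversely, suppose that $\beta(T)\leq\rho(T)$ for all $T$, and put $n_v=\sum_{a\ni v}\beta_a$. To prove that $x^\beta\notin I$, it suffices to find a nonzero minor of $\Delta=\Delta_M(1,\dots,1)$ with profile $(n_v)$. Taking $T$ to be the star of $v$ gives $n_v\leq\dim M_v$.

As in Lemma \ref{lem:greedy}, we look for a suitable basis of $\bo_{v\in Q^+}M_v$. It should consist of $\dim M_v-n_v$ standard basis vectors of $M_v$ for each source $v$, and $n_v$ columns of block $v$ for each sink $v$. The total number of vectors is correct, since $\sum_{Q^+}n_v=\sum_{Q^-}n_v$.

Rado's theorem \cite{rado} states that a finite family of finite sets of vectors has a linearly independent transversal if and only if any $k$ of the sets span a space of dimension at least $k$. Here this condition reads
\[
\sum_{v\in S^-}n_v-\sum_{v\in S^+}n_v\ \leq\ \rank\Delta[Q^+\setminus S^+,\,S^-]\qquad\text{for all }S^\pm\subseteq Q^\pm,
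\]
where the brackets indicate the blocks of rows and columns that are kept. The left side is at most the sum of the $\beta_a$ over the arrows from $Q^+\setminus S^+$ to $S^-$. These arrows form a forest, and the right side is the sum of $\rho(T)$ over its components. So the condition holds, and \eqref{eq:mono} follows.

For a monomial ideal $I$ and $i\geq1$, the degree $\beta$ part of $\Tor_i(A(U)/I,\kk)$ is $\widetilde H_{i-2}$ of the complex of sets $F\subseteq\operatorname{supp}\beta$ with $x^\beta/\prod_{a\in F}x_a\in I$ \cite[Theorem 1.34]{ms}. By \eqref{eq:mono}, this complex is $\Gamma_\beta$. We conclude by Theorem \ref{thm:main}.
\end{proof}

\begin{example}
Consider the quiver $1\xrightarrow{x}2\xleftarrow{y}3\xrightarrow{z}4$. Let $M$ be the sum of $r$ copies of the indecomposable of dimension vector $(1,1,1,1)$, and put $n=r+1$. Then $I=(x,y)^n+(y,z)^n$. For $1\leq k\leq n$, the complex $\Gamma_{(k,n-k,k)}$ consists of two points, and $\Gamma_{(k,n-k+1,k)}$ is the boundary of a triangle. Hence
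\[
\bw^kV_1\oo\bw^nV_2\oo\bw^nV_3\oo\bw^kV_4\qquad\text{and}\qquad\bw^kV_1\oo\bw^{n+1}V_2\oo\bw^{n+1}V_3\oo\bw^kV_4
\]
occur once among the generators of $F_2$ and $F_3$, respectively. In particular, for large $V$ the term $F_2$ has generators in every degree from $r+2$ to $2r+2$.
\end{example}

\section{Applications to matrix Schubert varieties}\label{sec:app}

Let $Q$ be the complete bipartite quiver with sources $1,\dots,s$ and sinks $1,\dots,t$. In this section we write $V_p,U_p$ for the spaces at the sources and $\bar V_q,\bar U_q$ for those at the sinks. We abbreviate $V_{\leq p}=V_1\oplus\dots\oplus V_p$, and similarly for other ranges of indices. A point of $E(V)^*$ is a matrix divided into $s\times t$ blocks.

Given integers $m_{pq}\geq0$, put $r_{pq}=\sum_{p'\leq p,\,q'\leq q}m_{p'q'}$. Let $I_m(V)\subseteq A(V)$ be the ideal generated by the spaces of minors
\[
\bw^{r_{pq}+1}V_{\leq p}\oo\bw^{r_{pq}+1}\bar V_{\leq q}.
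\]
Every Schubert determinantal ideal has this form. Let $X_{pq}$ be the thin representation supported on the sources $\geq p$ and the sinks $\geq q$, with all maps between them equal to $1$. Put $M=\bo X_{pq}^{\oplus m_{pq}}$.

\begin{lemma}\label{lem:schub}
For all $V$, we have $R_M(V)=A(V)/I_m(V)$.
\end{lemma}

\begin{proof}
Both sides are quotients of the polynomial functor $A$, so we may assume that all dimensions are large. Choose a partial permutation matrix $\pi$ with $m_{pq}$ ones in block $(p,q)$. Arrange that in each block row the ones occupy the top rows and run from northwest to southeast, and symmetrically in each block column. The essential set of $\pi$ then lies at corners of blocks, so $I_m(V)$ is its Schubert determinantal ideal. By \cite[Section 3]{ful} (see also \cite{km}), this ideal is prime. It defines the closure of the orbit of $\pi$ under downward row operations, rightward column operations and rescaling.

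The variety $Z_M(V)$ is the closure of the set of sums that contain, for each $(p,q)$, a total of $m_{pq}$ matrices of rank one supported on the blocks weakly southeast of $(p,q)$. These sums satisfy the rank conditions, and they include the orbit of $\pi$. Hence $Z_M(V)$ is the zero set of $I_m(V)$.
\end{proof}

Assume that all the spaces $U_p,\bar U_q$ are nonzero, and put
\[
H=\bar U_1\oplus\dots\oplus\bar U_t\oplus U_s^*\oplus\dots\oplus U_1^*,
\]
with its basis ordered accordingly. Then $\mathfrak u=E(U)=\Hom(U^*_{\leq s},\bar U_{\leq t})$ is the nilradical of a maximal parabolic subalgebra of $\mathfrak{gl}(H)$.

Consider the permutation that moves the basis vectors of $U^*_{\leq s}$ in front of those of $\bar U_{\leq t}$, keeping the order within each group. A reduced word for it has one letter for each exchange of a vector $e\in\bar U_{\leq t}$ with a vector $f\in U^*_{\leq s}$. This exchange produces the coordinate subspace $L(e,f)$, spanned by the vectors of $\bar U_{\leq t}$ before $e$ and the vectors of $U^*_{\leq s}$ up to and including $f$. Let $Y$ be the Bott--Samelson variety of this word. The Schubert cell of the permutation is a single orbit of $\exp\mathfrak u$. Hence $Y$ is the closure of the orbit of $(L(e,f))_{e,f}$ under $\exp\mathfrak u$ in a product of Grassmannians.

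The subspace $L_{pq}=\bar U_{<q}\oplus U^*_{\geq p}$ is one of the $L(e,f)$. Let $\mathcal L_{pq}$ be the pullback to $Y$ of the corresponding Pl\"ucker line bundle, and put $\mathcal L_m=\bigotimes\mathcal L_{pq}^{m_{pq}}$. We linearize it so that $\GL(U)$ acts trivially on the fiber at the base point.

By \cite{llm}, for a product of nonnegative powers of Pl\"ucker bundles on a Bott--Samelson variety, all global sections are restricted from the product of Grassmannians. The dual of the space of sections is called a \emph{generalized Demazure module}.

\begin{theorem}\label{thm:schub}
Let $b_{i,\lambda}$ be the equivariant Betti numbers of $A/I_m$.
\begin{enumerate}
\item There is a $\GL(U)$-isomorphism
\[
H^i\bigl(\mathfrak u,H^0(Y,\mathcal L_m)\bigr)^*\cong\bo_\lambda(\Sc_{\lambda'}U)^{\oplus b_{i,\lambda}}.
\]
\item The generalized Demazure module $H^0(Y,\mathcal L_m)^*$ is the quotient of $\Sym\mathfrak u$ by the ideal generated by the spaces $\Sym^{r_{pq}+1}U_{\leq p}\oo\Sym^{r_{pq}+1}\bar U_{\leq q}$.
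\item For every word $w$ we have $b_{i(w),\lambda_w}=1$, where $\lambda_w$ is computed from
\[
\rho_M(u)=\sum_{p,q}m_{pq}\min\bigl(\dim U_{\geq p},\,\dim\bar U_{\geq q}\bigr).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
For $x\in\mathfrak u$, the matrix $\Delta_{X_{pq}}(x)$ is the component of $x$ in $U_{\geq p}\oo\bar U_{\geq q}$. The Pl\"ucker coordinates of $\exp(x)L_{pq}$ span the same space of functions as the minors of this component. Restriction to the dense orbit therefore identifies $H^0(Y,\mathcal L_m)$ with the span of the products that contain $m_{pq}$ minors of $\Delta_{X_{pq}}(x)$ for each $(p,q)$. By Proposition \ref{prop:minors}, this span is $D_M(U)^*$. The identification commutes with $\GL(U)$ and with translation by $\mathfrak u$. Thus
\[
H^0(Y,\mathcal L_m)^*\cong D_M(U).
\]

Part (1) now follows from Theorem \ref{thm:main}, Lemma \ref{lem:schub} and the duality between Lie algebra homology and cohomology. For (2), evaluate the equality of functors in Lemma \ref{lem:schub} at $\Pi U$ and use \eqref{eq:conj}. Finally, each $X_{pq}$ is thin and $\Delta_{X_{pq}}(x)$ is a generic matrix, so (3) follows from Theorem \ref{thm:word}.
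\end{proof}

For $s=t=1$, the module in (2) is an irreducible representation of $\mathfrak{gl}(H)$. In that case, (1) and Kostant's theorem give Lascoux's formula.

\begin{thebibliography}{CLW11}

\bibitem[CLW11]{clw} S.-J. Cheng, N. Lam, and W. Wang. Super duality and irreducible characters of ortho-symplectic Lie superalgebras. \emph{Invent. Math.} 183, 2011.

\bibitem[DW00]{dw} H. Derksen and J. Weyman. Semi-invariants of quivers and saturation for Littlewood--Richardson coefficients. \emph{J. Amer. Math. Soc.} 13, 2000.

\bibitem[EH04]{eh} T. Enright and M. Hunziker. Resolutions and Hilbert series of determinantal varieties and unitary highest weight modules. \emph{J. Algebra} 273, 2004.

\bibitem[EW04]{ew} T. Enright and J. Willenbring. Hilbert series, Howe duality and branching for classical groups. \emph{Ann. of Math.} 159, 2004.

\bibitem[FF13]{ff} E. Feigin and M. Finkelberg. Degenerate flag varieties of type A: Frobenius splitting and BW theorem. \emph{Math. Z.} 275, 2013.

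\bibitem[FFL11]{ffl} E. Feigin, G. Fourier, and P. Littelmann. PBW filtration and bases for irreducible modules in type $A_n$. \emph{Transform. Groups} 16, 2011.

\bibitem[Ful92]{ful} W. Fulton. Flags, Schubert polynomials, degeneracy loci, and determinantal formulas. \emph{Duke Math. J.} 65, 1992.

\bibitem[KM05]{km} A. Knutson and E. Miller. Gr\"obner geometry of Schubert polynomials. \emph{Ann. of Math.} 161, 2005.

\bibitem[Kos61]{kos} B. Kostant. Lie algebra cohomology and the generalized Borel--Weil theorem. \emph{Ann. of Math.} 74, 1961.

\bibitem[Las78]{las} A. Lascoux. Syzygies des vari\'et\'es d\'eterminantales. \emph{Adv. Math.} 30, 1978.

\bibitem[LLM02]{llm} V. Lakshmibai, P. Littelmann, and P. Magyar. Standard monomial theory for Bott--Samelson varieties. \emph{Compositio Math.} 130, 2002.

\bibitem[L\H{o}r20]{lor} A. C. L\H{o}rincz. Minimal free resolutions of ideals of minors associated to pairs of matrices. arXiv:2001.08709.

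\bibitem[LW19]{lw} A. C. L\H{o}rincz and J. Weyman. Free resolutions of orbit closures of Dynkin quivers. \emph{Trans. Amer. Math. Soc.} 372, 2019.

\bibitem[MS05]{ms} E. Miller and B. Sturmfels. \emph{Combinatorial commutative algebra}. Springer, 2005.

\bibitem[Rad42]{rado} R. Rado. A theorem on independence relations. \emph{Quart. J. Math.} 13, 1942.

\bibitem[SS12]{ss} S. Sam and A. Snowden. Introduction to twisted commutative algebras. arXiv:1209.5122.

\bibitem[Sut15]{sut} K. Sutar. Orbit closures of source-sink Dynkin quivers. \emph{Int. Math. Res. Not.}, 2015.

\bibitem[SV01]{svdb} A. Schofield and M. Van den Bergh. Semi-invariants of quivers for arbitrary dimension vectors. \emph{Indag. Math.} 12, 2001.

\bibitem[Wey03]{wey} J. Weyman. \emph{Cohomology of vector bundles and syzygies}. Cambridge University Press, 2003.

\bibitem[WY23]{wy} A. Woo and A. Yong. Schubert geometry and combinatorics. arXiv:2303.01436.

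\end{thebibliography}

\end{document}
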